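\documentclass[10pt]{amsart}
\usepackage{amssymb}

\renewcommand{\k}{\mathbb K}
\renewcommand{\O}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\tsr}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hE}{\widehat E}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\cone}{cone}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\begin{document}

\title[Hypersurfaces in Artin-Schelter regular algebras]{Periodicity, Yoneda algebras and hypersurfaces in Artin-Schelter regular algebras}
\author{Claude}
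\date{Autonomous unpublished manuscript}
\keywords{Artin-Schelter regular algebras, hypersurfaces, complete intersections, Yoneda algebras, Tate cohomology}
\subjclass[2020]{16S38, 16E65, 16S37}

\begin{abstract}
Let $B$ be a noetherian Artin-Schelter Gorenstein algebra of injective dimension $d$ and Gorenstein parameter $\ell$. For $\ell\le d-2$ we prove that $B$ is the quotient of an Artin-Schelter regular algebra by a regular normal element if and only if the minimal resolution of the trivial module is eventually periodic of period two. For $\ell=d-1$ we give a criterion in terms of the Yoneda algebra. Both bounds are sharp. We deduce a regularity criterion of Artin-Tate-Van den Bergh type for Calabi-Yau varieties of every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\k$ be a field and let $B$ be a connected graded $\k$-algebra. If $B$ is commutative, then $B$ is a hypersurface ring exactly when the minimal free resolution of $\k$ is eventually periodic, and this happens exactly when the Betti numbers of $\k$ are bounded \cite{Ta}, \cite{Ei}, \cite{Gu}. For noncommutative $B$, the ambient polynomial ring is replaced by an Artin-Schelter (AS) regular algebra. Following \cite{KKZ}, we call $B$ a \emph{hypersurface} if $B\cong A/\la z\ra$, where $A$ is noetherian AS-regular and $z$ is regular and normal. (Definitions are collected in Section 2.)

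Periodic resolutions turn up when regularity just fails. In their classification of the quadratic twisted tensor products of $\k[x,y]$ and $\k[z]$, Conner and Goetz \cite{CG} found that the algebras of elliptic type are either AS-regular or have an eventually periodic resolution of $\k$, and they computed the Yoneda algebra in the second case. Cassidy, Conner, Kirkman and Moore \cite{CCKM} showed that resolutions over a hypersurface eventually come from twisted matrix factorizations. The converse direction is harder, because one has to produce a regular algebra that is not given in advance. Kirkman, Kuzmanovich and Zhang \cite{KKZ} point out the lack of tools for doing this, and ask whether a Yoneda algebra of GK-dimension one forces $B$ to be a hypersurface. We consider two problems.

\begin{problem}\label{prob periodic}
If the minimal resolution of $\k$ over an AS-Gorenstein algebra $B$ is eventually periodic of period two, is $B$ a hypersurface?
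\end{problem}

\begin{problem}\label{prob Yoneda}
Can hypersurfaces and complete intersections be recognized from the Yoneda algebra $E(B)=\Ext_B(\k,\k)$?
\end{problem}

The answers are governed by the difference between the injective dimension $d$ and the Gorenstein parameter $\ell$. Our main result is the following.

\begin{thm}[Theorem \ref{main}]\label{intro main}
Let $B$ be a noetherian AS-Gorenstein algebra of type $(d,\ell)$, and let $E=E(B)$.
\begin{enumerate}
\item If $\ell\le d-2$, then $B$ is a hypersurface if and only if $\Omega^{n+2}\k\cong(\Omega^n\k)(-a)$ for some $n$ and $a$. The ambient regular algebra is then unique: it has the generators of $B$ and the relations of $B$ of degree less than $a$.
\item If $\ell\le d-1$, then $B$ is a hypersurface if and only if there is a bihomogeneous $\chi\in E^2$ with $\chi E=E\chi$ and $\dim E/\chi E<\infty$.
\end{enumerate}
\end{thm}

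A hypersurface of degree $a$ in a Koszul AS-regular algebra has $d-\ell=a-1$. So (1) covers all such hypersurfaces of degree at least three, and (2) covers quadrics as well. Statement (1) also covers all algebras with $\ell\le0$ and $d\ge2$, whatever the degrees of their generators. Note that (1) concerns one module only. No compatibility with a bimodule structure is assumed, and the normalizing automorphism of $z$ is part of the conclusion.

Twisted tensor products show that neither bound can be relaxed.

\begin{thm}[Proposition \ref{sharp}, Example \ref{elliptic}]\label{intro sharp}
Over $\mathbb C$, there are noetherian AS-Gorenstein algebras which are not hypersurfaces and for which, respectively,
\begin{enumerate}
\item $\ell=d-1$ and the resolution of $\k$ is eventually periodic of period two;
\item $\ell=d$ and the Yoneda algebra is isomorphic to that of a hypersurface;
\item $\ell=d-2$ and the Betti numbers of $\k$ are bounded.
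\end{enumerate}
\end{thm}

In particular the question of \cite{KKZ} has a negative answer as posed, and periodicity is the correct replacement for boundedness.

Artin, Tate and Van den Bergh \cite{ATV} built the three-dimensional regular algebras as ambient rings of twisted homogeneous coordinate rings $B(X,\LL,\sigma)$ of curves of genus one. In Section 6 we extend their criterion to every dimension. Write $T_\O$ for the spherical twist along $\O_X$.

\begin{thm}[Theorem \ref{CY}, Corollary \ref{ATV}]\label{intro ATV}
Let $X$ be a Calabi-Yau variety of dimension $n\ge1$, and let $(\LL,\sigma)$ be as in Section 6. Put $G(\M)=\sigma_*(T_\O(\M)\tsr\LL)$. Then $B(X,\LL,\sigma)$ is a hypersurface of degree $a$ in an AS-regular algebra of dimension $n+2$ if and only if $G^a(\O_X)\cong\O_X[2]$.
\end{thm}

The proofs rest on a criterion for a relation of top degree to lift to a regular normal element (Theorem \ref{lift}). It requires neither a Gorenstein nor a noetherian hypothesis. In Section 5 we iterate it to answer Problem \ref{prob Yoneda} for complete intersections in Koszul algebras (Theorem \ref{ci}).

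Several special cases and related results were known. For Koszul algebras and quadratic relations, Theorem \ref{lift} is part of the duality between regular normal quadrics in an algebra and in its quadratic dual; see \cite{ST} and \cite{PP}. Testing regularity of an element on syzygies is the method of \cite{LSV} for central extensions. The passage from $E(A)$ to $E(A/\la z\ra)$ is studied in \cite{CS}. For finite-dimensional algebras, periodicity of the simple modules is known to force twisted bimodule periodicity \cite{GSS}. For commutative hypersurfaces, the necessity of the relation in Theorem \ref{intro ATV} is in \cite{CK} and \cite{BFK}. The closest earlier result on its sufficiency is the construction by Okawa and Ueda \cite{OU} of AS-regular algebras from acyclic spherical helices.

Finally, we record what is not achieved. We have no characterization of hypersurfaces when $\ell\ge d$. The periodic algebras of \cite{CG} are not covered by our criteria, since they are quadratic and have $E^{3,4}\ne0$. Our regular algebras inherit the noetherian property from $B$, so nothing here bears on whether every AS-regular algebra is noetherian.

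\section{Preliminaries}

A \emph{graded algebra} is connected and finitely generated, but need not be generated in degree one. Modules are graded right modules unless stated otherwise, and $M(n)_j=M_{n+j}$. An element is \emph{regular} if it is neither a left nor a right zero divisor.

\subsection{Yoneda algebras}
Let $E^{i,j}(B)$ be the space of degree-preserving morphisms $\k\to\k(-j)[i]$ in the derived category of $B$. It is dual to $\Tor_i^B(\k,\k)_j$, so it vanishes unless $0\le i\le j$. Passing to left modules replaces $E(B)$ by its opposite. Hence every statement below about multiplication on one side has a mirror image.

Write $B=F/I$, where $F=T(V)$ and $I\subseteq F_+^2$. By \cite{Go},
$$\Tor_1^B(\k,\k)=V,\quad \Tor_2^B(\k,\k)=\frac{I}{F_+I+IF_+},\quad \Tor_3^B(\k,\k)=\frac{F_+I\cap IF_+}{F_+IF_++I^2}.$$
We regard $\chi\in E^2(B)$ as a functional on $I$. Since $F_+I=V\tsr I$ and $IF_+=I\tsr V$, it defines two maps
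$$\lambda=1\tsr\chi,\quad \rho=\chi\tsr1\ :\ \Tor_3^B(\k,\k)\to V.$$
Up to sign, these are the transposes of the two multiplications $E^1(B)\to E^3(B)$ by $\chi$.

\subsection{Gorenstein algebras and hypersurfaces}

\begin{defn}
A graded algebra $B$ is \emph{AS-Gorenstein of type $(d,\ell)$} if it is noetherian, has injective dimension $d$ on both sides, and $\RHom_B(\k,B)\cong\k(\ell)[-d]$ on both sides. It is \emph{AS-regular} if in addition it has finite global dimension. It is a \emph{hypersurface of degree $a$} if $B\cong A/\la z\ra$ with $A$ AS-regular and $z\in A_a$ regular and normal, $a>0$.
\end{defn}

A noetherian graded algebra of finite global dimension has finite GK-dimension \cite{SZ}, so the usual growth condition is automatic. The next lemma is standard; compare \cite[Section 6]{CS}.

\begin{lemma}\label{change of rings}
Let $z\in A_a$ be regular and normal, $a>0$, and let $B=A/\la z\ra$.
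\begin{enumerate}
\item $B$ is AS-Gorenstein of type $(d,\ell)$ if and only if $A$ is AS-Gorenstein of type $(d+1,\ell+a)$.
\item There are an element $\chi_z\in E^{2,a}(B)$ and an exact sequence
$$E^{i-2,j-a}(B)\to E^{i,j}(B)\to E^{i,j}(A)\to E^{i-1,j-a}(B)\to E^{i+1,j}(B)$$
whose outer maps are multiplication by $\chi_z$. The algebra map $E(B)\to E(A)$ has kernel $\chi_zE(B)=E(B)\chi_z$. It is surjective if and only if $\chi_z$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the noetherian property lifts by \cite[Lemma 8.2]{ATV}, and the rest is the Rees lemma \cite[Section 3]{Le}.

For (2), the complex $K=\k\tsr_A^LB$ has homology $H_0=\k$ and $H_1=\k(-a)$. So there is a triangle
$$\k(-a)[1]\to K\to\k\xrightarrow{\ \chi_z\ }\k(-a)[2].$$
Apply $\Hom(-,\k)$ and use $\Ext_B(K,\k)=E(A)$. Left modules give a second sequence, with multiplication on the other side by an element $\chi_z'$. Both $\chi_z$ and $\chi_z'$ span the kernel of $E^2(B)\to E^2(A)$, so they agree up to a nonzero scalar.
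\end{proof}

\subsection{Tate cohomology}
Let $B$ be AS-Gorenstein of type $(d,\ell)$. Let $D_{sg}(B)$ be the bounded derived category of finitely generated graded modules modulo perfect complexes. Put
$$\hE^{i,j}=\Hom_{D_{sg}(B)}(\k,\k(-j)[i]),\qquad i,j\in\mathbb Z.$$
This is a bigraded algebra, and there is an algebra map $E=E(B)\to\hE$.

\begin{lemma}\label{Tate}
\begin{enumerate}
\item The map $E^{i,j}\to\hE^{i,j}$ is bijective for $i>d$.
\item If $\ell\le d-1$, then $E\to\hE$ is injective and $E^{i,j}=\hE^{i,j}$ for $j>i$.
\item If $\ell\le d-2$, then $E=\bigoplus_{j\ge i}\hE^{i,j}$.
\item $\hE^{2,a}$ contains a unit if and only if $\Omega^{n+2}\k\cong(\Omega^n\k)(-a)$ for some $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Chapter 6]{Bu}, Tate cohomology is the cohomology of the cone of the natural map $\k\tsr^L_B\RHom_B(\k,B)\to\RHom_B(\k,\k)$. So there is an exact sequence
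$$T^{i,j}\to E^{i,j}\to\hE^{i,j}\to T^{i+1,j},\qquad T^{i,j}=\Tor_{d-i}^B(\k,\k)_{\ell-j}.$$
If $T^{i,j}\ne0$, then $i\le d$ and $\ell-j\ge d-i$, that is, $j\le i-(d-\ell)$. On the other hand $E^{i,j}\ne0$ forces $j\ge i$. Statements (1)--(3) follow.

For (4), we have $\Omega^n\k\cong\k[-n]$ in $D_{sg}(B)$, which gives one implication. For $n>d$ the module $\Omega^n\k$ is maximal Cohen-Macaulay and has no free summand. By the equivalence of $D_{sg}(B)$ with the stable category \cite[Chapter 4]{Bu} and the Krull-Schmidt theorem, two such modules that are isomorphic in $D_{sg}(B)$ are isomorphic.
\end{proof}

\section{Lifting a relation to a normal element}

In this section $B=F/I$ is any graded algebra and $E=E(B)$. We give conditions under which omitting one relation of $B$ turns that relation into a regular normal element.

\begin{thm}\label{lift}
Let $0\ne\chi\in E^{2,a}$, and assume:
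\begin{itemize}
\item[(i)] $E^{2,j}=0$ for $j>a$;
\item[(ii)] left and right multiplication by $\chi$ are injective on $E^1$ and $E^2$;
\item[(iii)] $\chi E^1=E^1\chi$, and this space contains $E^{3,j}$ for all $j>a+1$.
\end{itemize}
Let $J$ be the ideal of $F$ generated by $I_{<a}$ and $I_a\cap\ker\chi$. Choose $r\in I_a$ with $\chi(r)=1$, and let $z$ be its image in $A=F/J$. Then $z$ is regular and normal, $A/\la z\ra=B$, and $\chi_z$ is a nonzero multiple of $\chi$.
\end{thm}

\begin{proof}
By (i), the kernel of $A\to B$ is $Z=AzA$. Since $J_a=I_a\cap\ker\chi$, we have $z\ne0$. From the presentations of $A$ and $B$ we read off three facts:
\begin{itemize}
\item $E^1(B)\to E^1(A)$ is bijective;
\item the kernel of $E^2(B)\to E^2(A)$ is $\k\chi$;
\item $E^{2,j}(A)=0$ for $j>a$.
\end{itemize}

Consider the complex of right $B$-modules $K=\k\tsr_A^LB$. It has
$$H_0(K)=\k,\qquad H_1(K)=N:=Z/A_+Z,\qquad H_2(K)=P:=\Tor_1^A(\k,Z).$$
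The module $N$ is cyclic, generated by $z$. For $m=1,2$, let $K_m\to K$ be the truncation that keeps the homology in degrees $\ge m$. Since $\Ext_B(K,\k)=E(A)$, the triangle $K_1\to K\to\k$ gives an exact sequence
\begin{equation}\label{les}
E^i(B)\to E^i(A)\to\Ext_B^i(K_1,\k)\xrightarrow{\ \partial\ }E^{i+1}(B)\to E^{i+1}(A).
\end{equation}
The space $\Ext^1_B(K_1,\k)=\Hom_B(N,\k)$ is spanned by the composite
$$\pi:K_1\to N[1]\to\k(-a)[1].$$
By \eqref{les} and the first two facts, we may scale $\pi$ so that $\partial\pi=\chi$. As $\partial$ is composition with a fixed morphism,
\begin{equation}\label{mult}
\partial(\varphi\pi)=\pm\varphi\chi\qquad\text{for all }\varphi\in E.
\end{equation}

First we show that $z$ is normal. Let $N'$ be the kernel of $N\to\k(-a)$, and consider the exact sequence
$$\Hom(\k(-a),\k)\to\Hom(N,\k)\to\Hom(N',\k)\to\Ext^1(\k(-a),\k)\to\Ext^1(N,\k).$$
The first map is bijective because $N$ is cyclic. The composite of the last map with $\Ext^1(N,\k)\to\Ext^2(K_1,\k)\to E^3$ is multiplication by $\chi$, by \eqref{mult}. So the last map is injective, by (ii). Hence $\Hom(N',\k)=0$, and $N'=0$. This says $Z=\k z+A_+Z$, and so $Z=Az$. The hypotheses are left-right symmetric, so also $Z=zA$.

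Next let $\mathfrak n=\{u\in A:uz=0\}$. Since $Z\cong(A/\mathfrak n)(-a)$ as a left module, $P\cong(\mathfrak n/A_+\mathfrak n)(-a)$ as a graded vector space. In particular $P_j=0$ for $j\le a$, and $P_{a+1}=\mathfrak n_1$. We will show that $P=0$.

We now have a triangle $K_2\to K_1\xrightarrow{\pi}\k(-a)[1]$. In internal degree $j$ it gives an exact sequence
$$E^{1,j-a}\to\Ext^{2,j}(K_1,\k)\to\Hom(P,\k(-j))\to E^{2,j-a}\to\Ext^{3,j}(K_1,\k).$$
The last map is injective by \eqref{mult} and (ii). Suppose $j>a+1$. Then $E^{2,j}(A)=0$, so $\partial$ embeds $\Ext^{2,j}(K_1,\k)$ in $E^{3,j}$. By \eqref{mult} and (iii), the image of $E^{1,j-a}$ already fills $E^{3,j}$. So the first map is surjective, and $\Hom(P,\k(-j))=0$. Thus the right $B$-module $P$ is generated by $P_{a+1}=\mathfrak n_1$.

Finally, let $v\in\mathfrak n_1\subseteq V$. Then $vr\in J_{a+1}$. Since $J$ is generated in degrees at most $a$, we can write $vr=s'+s$ with $s'\in F_+J$ and $s\in JF_+$. The element $s=vr-s'$ lies in $F_+I\cap IF_+$. Since $\chi(J)=0$, we have $\lambda(s)=v$ and $\rho(s)=0$. But $\lambda$ and $\rho$ have the same kernel, because their transposes have the same image $\chi E^1=E^1\chi$. Hence $v=0$.

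So $P=0$, and therefore $\mathfrak n=0$. By symmetry $z$ is regular. The element $\chi_z$ spans the kernel of $E^2(B)\to E^2(A)$, which is $\k\chi$.
\end{proof}

\section{Hypersurfaces}

\subsection{The characterization}
We use Tate cohomology to verify the hypotheses of Theorem \ref{lift}.

\begin{thm}\label{main}
Let $B$ be AS-Gorenstein of type $(d,\ell)$, and let $E=E(B)$. Consider the following conditions.
\begin{enumerate}
\item $B$ is a hypersurface of degree $a$.
\item There is $\chi\in E^{2,a}$ with $\chi E=E\chi$ and $\dim E/\chi E<\infty$.
\item There is a perfect complex of $B$-modules with $H_0\cong\k$, $H_1\cong\k(-a)$, and no other homology.
\item $\Omega^{n+2}\k\cong(\Omega^n\k)(-a)$ for some $n$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If $\ell\le d-1$, then $(2)\Rightarrow(1)$. If $\ell\le d-2$, then all four conditions are equivalent. In that case they force $a\ge3$, they hold for at most one $a$, and the ambient regular algebra is $F/\la I_{<a}\ra$.
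\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Take $\chi=\chi_z$. By Lemma \ref{change of rings}, $\chi$ is normal and $E/\chi E$ embeds in the finite-dimensional algebra $E(A)$.

$(2)\Rightarrow(3)$. For $i\gg0$, multiplication by $\chi$ on either side maps the finite-dimensional space $E^i$ onto $E^{i+2}$. So the dimensions stabilize, and these maps are eventually bijective. Complete $\chi$ to a triangle $K\to\k\to\k(-a)[2]$. Then $\Ext_B(K,\k)$ is finite-dimensional, so $K$ is perfect, and it has the required homology. In particular $\chi$ is a unit in $\hE$.

$(3)\Rightarrow(4)$. The triangle $H_1[1]\to K\to H_0$ shows that $\k\cong\k(-a)[2]$ in $D_{sg}(B)$. Apply Lemma \ref{Tate}(4).

Now assume $\ell\le d-1$ and (2). By Lemma \ref{Tate}(2), $E$ is a subalgebra of $\hE$. Since $\chi$ is a unit in $\hE$, it is nonzero and regular in $E$. Using Lemma \ref{Tate}(2) again,
\begin{align*}
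E^{2,j}&\subseteq\chi\hE^{0,j-a}=\chi E^{0,j-a}=0&&\text{for }j>a,\\
E^{3,j}&\subseteq\chi\hE^{1,j-a}=\chi E^{1,j-a}&&\text{for }j>a+1.
\end{align*}
So Theorem \ref{lift} applies, and $B=A/\la z\ra$ with $z$ regular and normal. By Lemma \ref{change of rings}, $A$ is AS-Gorenstein and $E(A)\cong E/\chi E$. This algebra is finite-dimensional, so $A$ has finite global dimension. This proves (1).

Next assume $\ell\le d-2$ and (4). Let $\chi\in\hE^{2,a}$ be a unit. By Lemma \ref{Tate}(3), $\hE\ne0$ and $\hE^{-2,j}=0$ for $j\ge-2$. As $\chi^{-1}\in\hE^{-2,-a}$, we get $a\ge3$, and therefore $\chi\in E$. Conjugation by $\chi$ preserves every $\hE^{i,j}$. So it preserves $E=\bigoplus_{j\ge i}\hE^{i,j}$, which means that $\chi E=E\chi$. By Lemma \ref{Tate}(1), $\chi E^i=E^{i+2}$ for $i>d$. This proves (2).

It remains to prove uniqueness. Since $\hE^{0,0}=\k$ and $\hE^{0,j}=0$ for $j>0$, the only bihomogeneous units of $\hE^0$ are the scalars. So a bihomogeneous unit of $\hE^2$ is unique up to a scalar. Hence $a$ is unique, and $E^{2,a}=\k\chi$. Let $B=A/\la z\ra$ be any presentation as a hypersurface. Then $\chi_z$ is a unit in $\hE$, so $E(A)\cong E/\chi E$. Thus $A$ has the same generators as $B$, and its relations have degree less than $a$. Since $A$ and $B$ agree in degrees less than $a$, we conclude that $A\cong F/\la I_{<a}\ra$.
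\end{proof}

\subsection{The bounds are sharp}
Let $C=\k\la x,y\ra/\la x^2,y^2\ra$, with $x,y$ of degree one. It is the quotient of the AS-regular algebra $\k\la x,y\ra/\la x^2-y^2\ra$ by the central element $x^2$, so it has type $(1,0)$. We define two Ore extensions, each a twisted tensor product of a hypersurface with $\k[w]$:
\begin{align*}
B_1&=C[w;\theta],&&\theta(x)=qx,\quad\theta(y)=y,&&\deg w=1;\\
B_2&=C[u][w;\delta],&&\delta(x)=u^2x,\quad\delta(y)=\delta(u)=0,&&\deg u=1,\ \deg w=2.
\end{align*}
Here $q\in\k^*$ and $q^2\ne1$. For $B_2$ we assume ${\rm char}\,\k\ne2$.

\begin{prop}\label{sharp}
The algebra $B_1$ has type $(2,1)$ and satisfies condition {\rm (4)} of Theorem \ref{main}. The algebra $B_2$ has type $(3,3)$, and $E(B_2)$ is isomorphic to the Yoneda algebra of the hypersurface $C[u,w]$. Neither $B_1$ nor $B_2$ is a hypersurface.
\end{prop}

\begin{proof}
The types follow from Lemma \ref{change of rings}(1), since $B_1/\la w\ra=C$ and $B_2/\la u\ra=C[w]$.

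The differentials in the minimal resolution of $\k$ over $C$ are $\begin{bmatrix}x&y\end{bmatrix}$ followed by copies of ${\rm diag}(x,y)$. The resolution over $B_1$ is the mapping cone of $w$ on the induced complex. After rescaling bases, its differentials are eventually all equal to
$$\begin{bmatrix}x&w\\0&-q^{-1}x\end{bmatrix}\oplus\begin{bmatrix}y&w\\0&-y\end{bmatrix}.$$
So (4) holds with $a=2$.

Filter $B_2$ by the degree in $w$. The associated graded algebra is $C[u,w]$, so there is a multiplicative spectral sequence from $E(C[u,w])$ to $E(B_2)$; see \cite[Chapter 4, Section 7]{PP}. The algebra $E(C[u,w])$ is generated by four classes of cohomological degree one. These survive, since $B_2$ needs four generators. So the spectral sequence degenerates. A class in $E^{i,j}(C[u,w])$ has degree $j-i$ in $w$, so there is no extension problem. Hence $E(B_2)\cong E(C[u,w])$.

Now let $B$ be $B_1$ or $B_2$, and suppose that $B=A/\la z\ra$ is a hypersurface. Restriction to the subalgebra $\k[x]/\la x^2\ra$ maps $E(B)$ onto a polynomial ring $\k[\xi]$, with $\xi$ in bidegree $(1,1)$. Since $E(B)/\chi_zE(B)$ is finite-dimensional, $\chi_z$ has nonzero restriction, and so $\deg z=2$. If $x^2$ were zero in $A$, the restriction would factor through $E(A)$ and would kill $\chi_z$. The same applies to $y$. So $x^2$ and $y^2$ are nonzero multiples of $z$ in $A$. In particular $z$ commutes with $x$ and $y$.

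Let $\mathfrak a=\la x,y\ra\subseteq A$, so that $z\mathfrak a=\mathfrak az$. Lift $w$ to $A$, and compute modulo $z\mathfrak a$. The relations of $B$ hold in $A$ up to multiples of $z$. Applying the relation between $w$ and $y$ twice gives $wy^2\equiv y^2w$, and so $wz\equiv zw$. Doing the same with $x$ gives
$$wz\equiv q^2zw\ \text{ for }B_1,\qquad wz\equiv zw+2u^2z\ \text{ for }B_2.$$
As $z$ is regular, it follows that $w\in\mathfrak a$ in the first case and $u^2\in\mathfrak a$ in the second. Both are impossible, since $A/\mathfrak a$ is $\k[w]$, respectively $\k[u,w]$.
\end{proof}

\section{Complete intersections in Koszul algebras}

A sequence of homogeneous elements is a \emph{regular normal sequence} if each term is regular and normal modulo the preceding ones. The implication $(1)\Rightarrow(2)$ below is close to results of \cite{CS}, and the case where all $a_i=2$ is the duality of \cite{ST}. The new part is the converse in arbitrary degrees.

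\begin{thm}\label{ci}
Let $B$ be a graded algebra generated in degree one, and let $2\le a_1\le\dots\le a_c$. The following are equivalent.
\begin{enumerate}
\item $B\cong A/\la z_1,\dots,z_c\ra$, where $A$ is Koszul and $z_1,\dots,z_c$ is a regular normal sequence with $\deg z_i=a_i$.
\item $E(B)$ contains a regular normal sequence $\chi_c,\dots,\chi_1$, with $\chi_i\in E^{2,a_i}(B)$, such that $\overline E=E(B)/\la\chi_1,\dots,\chi_c\ra$ is concentrated in bidegrees $(i,i)$.
\end{enumerate}
Given {\rm (2)}, one can choose $A$ with $A^!\cong\overline E$. If moreover $B$ is AS-Gorenstein and $\dim\overline E<\infty$, then this $A$ is AS-regular.
\end{thm}

\begin{proof}
We use induction on $c$. The case $c=0$ is the definition of a Koszul algebra.

Assume (2). Then $E(B)$ is spanned by products of the $\chi_i$ with elements of bidegree $(i,i)$. Hence $E^{2,j}(B)=0$ for $j>a_c$, and $E^{3,j}(B)=0$ for $j>a_c+1$. So Theorem \ref{lift} applies to $\chi_c$. It gives $B=B'/\la z_c\ra$ with $B'$ generated in degree one. By Lemma \ref{change of rings}(2), $E(B')\cong E(B)/\la\chi_c\ra$. Now apply the inductive hypothesis to $B'$.

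Assume (1), and put $B'=A/\la z_1,\dots,z_{c-1}\ra$. By induction $E(B')$ satisfies (2). So it is generated by $E^{1,1}(B')$ and the spaces $E^{2,j}(B')$ with $j\le a_c$. By the exact sequence of Lemma \ref{change of rings}(2), these spaces are in the image of $E(B)$, because $E^{0,1-a_c}(B)=0$ and $E^{1,j-a_c}(B)=0$ for $j\le a_c$. Thus $E(B)\to E(B')$ is surjective. Hence $\chi_c=\chi_{z_c}$ is regular and normal with quotient $E(B')$, and (2) follows.

The last statement follows from Lemma \ref{change of rings}(1), since $E(A)\cong\overline E$.
\end{proof}

\section{Calabi-Yau varieties}

\subsection{Gorenstein parameter zero}
Let $B$ be AS-Gorenstein of type $(d,0)$ with $d\ge2$. Let $\qgr B$ be the category of finitely generated graded modules modulo finite-dimensional ones, and let $\O$ be the image of $B$. For $\M\in D^b(\qgr B)$, put
$$T_\O(\M)=\cone\big(\RHom(\O,\M)\tsr\O\to\M\big),\qquad G(\M)=T_\O(\M)(1).$$

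\begin{thm}\label{CY}
The algebra $B$ is a hypersurface of degree $a$ if and only if $G^a(\O)\cong\O[2]$.
\end{thm}

\begin{proof}
Write $R\Gamma_{\ge m}(\M)=\bigoplus_{j\ge m}\RHom(\O,\M(j))$. Since the Gorenstein parameter is zero, Orlov's theorem \cite[Theorem 2.5 and its proof]{Or} shows that $R\Gamma_{\ge0}$ induces an equivalence
$$\Psi:D^b(\qgr B)\to D_{sg}(B).$$
The only nonzero local cohomology of $B$ is its graded dual, in cohomological degree $d$. So $R\Gamma_{\ge0}(\O)$ has cohomology $H^0=B$ and $H^{d-1}=\k$, while $R\Gamma_{\ge1}(\O)=B_{\ge1}$. In particular $\Psi(\O)\cong\k[1-d]$.

We claim that $\Psi(G\M)\cong\Psi(\M)(1)$; compare \cite{BFK}. Let $Q$ be the cone of the multiplication map $\RHom(\O,\M)\tsr B\to R\Gamma_{\ge0}(\M)$. The source is perfect, so $Q\cong\Psi(\M)$ in $D_{sg}(B)$. The cohomology of $Q$ lies in internal degrees $\ge1$, and the image of $Q$ in $D^b(\qgr B)$ is $T_\O(\M)$. The natural map $Q\to R\Gamma_{\ge1}(T_\O\M)$ is an isomorphism, because in degrees $\ge1$ the corresponding maps for $B$ and for $R\Gamma_{\ge0}(\M)$ are. Hence $Q(1)\cong R\Gamma_{\ge0}(G\M)$, which proves the claim.

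Therefore $G^a(\O)\cong\O[2]$ if and only if $\k(a)\cong\k[2]$ in $D_{sg}(B)$. Since $0\le d-2$, the result follows from Lemma \ref{Tate}(4) and Theorem \ref{main}.
\end{proof}

\subsection{Twisted homogeneous coordinate rings}
Assume now that $\k$ is algebraically closed. By a \emph{Calabi-Yau variety} we mean a smooth projective variety $X$ of dimension $n\ge1$ with $\omega_X\cong\O_X$ and $H^i(X,\O_X)=0$ for $0<i<n$. Let $\sigma$ be an automorphism of $X$ and $\LL$ a $\sigma$-ample line bundle. Put $\LL_m=\LL\tsr\sigma^*\LL\tsr\dots\tsr(\sigma^{m-1})^*\LL$. We assume that $H^i(X,\LL_m)=0$ for $i,m>0$. This holds, for example, when $\LL$ is also ample and ${\rm char}\,\k=0$.

By \cite{AV}, the algebra $B=B(X,\LL,\sigma)=\bigoplus_{m\ge0}H^0(X,\LL_m)$ is noetherian, and $\qgr B$ is the category of coherent sheaves on $X$, with $\M(1)=\sigma_*(\M\tsr\LL)$. It has a balanced dualizing complex \cite[Section 7]{Ye}, namely the graded dual of its local cohomology. By Serre duality and our vanishing assumptions, this complex is isomorphic to $B[n+1]$ on each side. So $B$ is AS-Gorenstein of type $(n+1,0)$, and Theorem \ref{CY} gives the following.

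\begin{cor}\label{ATV}
The algebra $B(X,\LL,\sigma)$ is a hypersurface of degree $a$ if and only if $G^a(\O_X)\cong\O_X[2]$. The ambient algebra is then unique. It is a noetherian AS-regular algebra of type $(n+2,a)$, defined by the relations of $B(X,\LL,\sigma)$ of degree less than $a$.
\end{cor}

For $n=1$ this recovers the regularity condition of \cite{ATV}.

\begin{example}\label{elliptic}
Let $X$ be an elliptic curve and let $\deg\LL=3$. Let $\mathcal P$ be a line bundle of degree zero. Then $T_\O(\mathcal P)\cong\mathcal P$, so $G(\mathcal P)=\mathcal N$ is a line bundle of degree three.

The kernel of $\O^3\to\mathcal N$ is stable of rank two. Hence $G^2(\mathcal P)=\mathcal E[1]$, where $\mathcal E$ is stable of rank two and degree three, and $\det\mathcal E=\sigma_*(\LL^2\tsr\mathcal N^{-1})$. Such a bundle is generated by its three-dimensional space of sections and has no higher cohomology. So
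$$G^3(\mathcal P)=\sigma_*\big(\LL\tsr(\det\mathcal E)^{-1}\big)[2],$$
which is again a shift of a line bundle of degree zero.

It follows that for $j\ge0$ the object $G^j(\O)$ is a bundle of rank at most two and degree $0$ or $3$, shifted by $\lfloor2j/3\rfloor$. So $G^a(\O)\cong\O[2]$ is possible only for $a=3$. Taking $\mathcal P=\O$ above, we find that $B(X,\LL,\sigma)$ is a hypersurface if and only if
$$\LL\tsr\sigma_*^2\LL\cong\sigma_*\LL^2.$$

In all cases $E^{i,j}(B)\subseteq\hE^{i,j}\cong\Hom(G^j(\O),\O[i])$. This space has dimension at most three, and it vanishes unless $i-\lfloor2j/3\rfloor\in\{0,1\}$. Thus the Betti numbers of $\k$ are bounded.

Now take $\sigma=-1$, and choose $\LL$ so that $(\LL\tsr\sigma_*\LL^{-1})^2$ is nontrivial. Then $B(X,\LL,\sigma)$ is a noetherian AS-Gorenstein domain of type $(2,0)$, with bounded Betti numbers, that is not a hypersurface.
\end{example}

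\end{document}
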